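# A short proof of the Nicola–Trapasso bound for irregular deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicola and Trapasso proved a sharp $L^2$ bound for $f(x-\tau(x))-f(x)$, where $f$ lies in a multiresolution approximation space and $\tau$ is only bounded and measurable. Their proof uses the theory of Wiener amalgam spaces. We give a self-contained proof of about one page, with explicit constants. Cauchy–Schwarz shows that $|f|^2+|\nabla f|^2$ is dominated by the integrals of a single $L^1$ function over unit balls, and the theorem follows by integration. The Besov, modulated and random versions then take a few lines each. One of the three original assumptions turns out to be unnecessary.

## 1. The theorem

Let $B(x,r)$ be the open Euclidean ball in $\mathbb R^d$, and let $\kappa$ be the volume of $B(0,1)$. Derivatives are distributional. Write

$$
\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx,\qquad 
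[\theta](\xi)=\sum_{k\in\mathbb Z^d}|\theta(\xi+2\pi k)|^2,\qquad 
v(\xi)=\prod_{j=1}^d(1+\xi_j^2)^{1/2}.
$$

Call $\psi$ *admissible* if it satisfies at least one of the following conditions.

- **(W)** The function $\psi^\#(z)=\|\psi\|_{L^\infty(B(z,1))}$ is integrable.
- **(F)** There are $\alpha>1/2$ and $L<\infty$ such that $[v^\alpha\hat\psi]\le L$ almost everywhere.

For $\phi\in L^2(\mathbb R^d)$ and $s>0$, let $U_s$ be the closed span in $L^2$ of the functions $\phi(\cdot/s-n)$, $n\in\mathbb Z^d$. For continuous $f$, put

$$
F_\tau f(x)=f(x-\tau(x)),\qquad 
\operatorname{osc}_r f(x)=\max_{|y|\le r}|f(x-y)-f(x)|.
$$

The function $\operatorname{osc}_rf(x)$ is jointly continuous in $r\ge0$ and $x$. Finally, put

$$
\rho(t)=\begin{cases}t,&0\le t\le1,\\ t^{d/2},&t\ge1.\end{cases}
$$

**Theorem 1** (Nicola–Trapasso). *Let $\phi\in L^2(\mathbb R^d)$ satisfy $[\hat\phi]\ge A>0$ almost everywhere, and let each of $\phi,\partial_1\phi,\dots,\partial_d\phi$ be admissible. There is a constant $C=C(d,\phi)$ such that, for every $s>0$, each $f\in U_s$ has a continuous representative satisfying*

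$$
\|f\|_\infty\le Cs^{-d/2}\|f\|_2,\qquad 
\|\operatorname{osc}_rf\|_2\le C\rho(r/s)\|f\|_2\quad(r\ge0). \tag{1}
$$

*In particular, for every $\tau\in L^\infty(\mathbb R^d;\mathbb R^d)$,*

$$
\|F_\tau f-f\|_2\le
\begin{cases}
C\,(\|\tau\|_\infty/s)\,\|f\|_2,&\|\tau\|_\infty\le s,\\[2pt]
C\,(\|\tau\|_\infty/s)^{d/2}\,\|f\|_2,&\|\tau\|_\infty\ge s.
\end{cases} \tag{2}
$$

Estimate (2) is the main result of [NT], where it is Theorem 5.7 and formula (1.3). The formulation in terms of $\operatorname{osc}_r$ is noted in Section 8 there. Our hypotheses are Assumptions 1–3 of [NT], without the upper bound on $[\hat\phi]$. The choice between (W) and (F) may differ among the $d+1$ functions.

## 2. Previous work and what is new

**Earlier results.** For $C^1$ deformations with small gradient, bounds linear in $\|\tau\|_\infty$ were proved by Wiatowski and Bölcskei [WB] for band-limited functions, and by Koller, Großmann, Mönich and Boche [KGMB] for Sobolev functions.

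To my knowledge, the only previous proof of Theorem 1 in its full generality is that of [NT]. It introduces a family of amalgam spaces $X^{p,q}_r$ and proves a reverse Hölder inequality in them, quoting three results from the theory of function spaces.

Parts of the required local control are classical in sampling theory. Aldroubi and Gröchenig [AG] treat continuous generators satisfying (W) by amalgam methods. Band-limited functions can be handled by subharmonicity [PP] or Taylor series [BG, Appendix], but the functions allowed by (F) need not be analytic. Feichtinger [Fe] derives the embedding of isotropic Sobolev spaces into an amalgam space from a Hausdorff–Young theorem for amalgams. The quantity $\|\operatorname{osc}_rf\|_2$ is a version of the averaged modulus of smoothness; see [PK].

**What is new.** The contribution is the proof. It rests on one pointwise inequality, Lemma 2, and uses no result about amalgam spaces or fractional Sobolev spaces.

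| Step | In [NT] | Here |
|---|---|---|
| Condition (W) | Equivalence of discrete and continuous amalgam norms (quoted), then Young's inequality | Cauchy–Schwarz |
| Condition (F) | Mixed Sobolev embedding, smooth cutoffs, and a localization theorem (quoted from [Gr, Proposition 11.3.1]) | Euler's integral and Cauchy–Schwarz |
| The factor $(r/s)^{d/2}$ | Rescaling of amalgam norms and a dilation theorem (quoted from [CN]) | The volume of a ball |
| Small and large $r/s$ | Separate arguments | One inequality |
| Random $\tau$ | Maximal versions of the estimates and a dyadic decomposition of $\tau$ | Tonelli's theorem |

We also show that the admissibility of $\phi$ itself, which is Assumption 2 of [NT], can be dropped (Proposition 3).

**Credit for the ingredients.** Bounding point values by local integrals and then summing is the idea of Plancherel and Pólya [PP]. The weighted use of Cauchy–Schwarz is that of Schur's test [Sc]. The gamma density is the classical kernel of the fractional integral $(1+d/dt)^{-\alpha}$; see [SKM]. As in [NT], we use periodization, and we control small displacements by the gradient.

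## 3. Proof of Theorem 1

Besides basic integration theory and Plancherel's theorem, we use three standard facts.

*Euler's integral.* For $\alpha>0$ and $\operatorname{Re}z>0$, we have $\int_0^\infty t^{\alpha-1}e^{-zt}\,dt=\Gamma(\alpha)z^{-\alpha}$.

*The mean value inequality.* If $\nabla f\in L^\infty$, then $f$ has a continuous representative, and $\operatorname{osc}_rf(x)\le r\|\nabla f\|_{L^\infty(B(x,r))}$. This follows from the smooth case by mollification.

*Periodization.* Let $a=(a_n)_{n\in\mathbb Z^d}$ be finitely supported, with $\ell^2$ norm $\|a\|$, and let $m(\xi)=\sum a_ne^{-in\cdot\xi}$. If $\hat u=m\theta$, then

$$
\|u\|_2^2=(2\pi)^{-d}\int_{[0,2\pi]^d}|m|^2\,[\theta],
\qquad\text{while}\qquad 
\|a\|^2=(2\pi)^{-d}\int_{[0,2\pi]^d}|m|^2. \tag{3}
$$

**Lemma 2.** *Let $\psi$ be admissible. There is a constant $C_\psi$ such that, for every finite sum $g=\sum a_n\psi(\cdot-n)$, some function $h\ge0$ satisfies*

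$$
|g(x)|^2\le\int_{B(x,1)}h\quad\text{for a.e. }x,\qquad 
\int_{\mathbb R^d}h\le C_\psi\|a\|^2.
$$

*Proof under (W).* Put $p=\psi^\#/\kappa$. At a Lebesgue point $x$ of $\psi$, we have $|\psi(x)|\le\psi^\#(z)$ for every $z\in B(x,1)$. Averaging over $z$ gives $|\psi(x)|\le\int_{B(x,1)}p$.

No point lies in more than $2^d$ of the balls $B(x-n,1)$, so $\sum_n|\psi(x-n)|\le2^d\|p\|_1$ almost everywhere. By Cauchy–Schwarz, for almost every $x$,

$$
|g(x)|^2\le\Big(\sum_n|\psi(x-n)|\Big)\Big(\sum_n|a_n|^2|\psi(x-n)|\Big)
\le\int_{B(x,1)}2^d\|p\|_1\sum_n|a_n|^2p(z-n)\,dz.
$$

Take $h$ to be the last integrand, and $C_\psi=2^d\|p\|_1^2$.

*Proof under (F).* Let $K$ be the product of gamma densities

$$
K(t)=\prod_{j=1}^d\frac{t_j^{\alpha-1}e^{-t_j}}{\Gamma(\alpha)}\quad\text{on }(0,\infty)^d,\qquad K=0\text{ elsewhere}.
$$

Euler's integral gives $\hat K(\xi)=\prod_j(1+i\xi_j)^{-\alpha}$, so $|\hat K|=v^{-\alpha}$ exactly. Define $u$ by $\hat u=\hat g/\hat K=m\hat\psi/\hat K$. Then $\|u\|_2^2\le L\|a\|^2$ by (3) and (F), and $g=K*u$.

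By Cauchy–Schwarz, for almost every $x$,

$$
|g(x)|^2\le\Big(\int K(t)^2e^{|t|}\,dt\Big)H(x),\qquad\text{where } H(x)=\int e^{-|x-t|}|u(t)|^2\,dt.
$$

Since $|t|\le t_1+\dots+t_d$ on $(0,\infty)^d$ and $\alpha>1/2$, the first factor is at most

$$
\gamma=\big(\Gamma(2\alpha-1)/\Gamma(\alpha)^2\big)^d<\infty.
$$

The triangle inequality gives $H(x)\le eH(z)$ for $z\in B(x,1)$, so we may take $h=(e\gamma/\kappa)H$. Since $\int e^{-|t|}\,dt=d!\,\kappa$, the lemma holds with $C_\psi=e\,d!\,\gamma L$. ∎

*Proof of Theorem 1.* Replacing $f$ by $s^{d/2}f(s\,\cdot)$ and $r$ by $r/s$, we may assume $s=1$. We may also assume $r>0$.

First let $f=\sum a_n\phi(\cdot-n)$ be a finite sum. By (3), $A\|a\|^2\le\|f\|_2^2$. Apply Lemma 2 with these coefficients to $\psi=\phi,\partial_1\phi,\dots,\partial_d\phi$, and add the results. We obtain $h\ge0$ with

$$
|f(x)|^2+|\nabla f(x)|^2\le\int_{B(x,1)}h\quad\text{a.e.},\qquad \int h\le C_0^2\|f\|_2^2, \tag{4}
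$$

where $C_0^2=A^{-1}\big(C_\phi+\sum_jC_{\partial_j\phi}\big)$. In particular, $\nabla f$ is bounded, so we may take $f$ continuous. Also $\|f\|_\infty\le C_0\|f\|_2$.

Fix $x$ and put $M=\big(\int_{B(x,1+r)}h\big)^{1/2}$. By (4), both $|f|$ and $|\nabla f|$ are at most $M$ almost everywhere on $B(x,r)$. Hence $\operatorname{osc}_rf(x)$ is at most $2M$ and at most $rM$. That is,

$$
\big(\operatorname{osc}_rf(x)\big)^2\le\min(2,r)^2\int_{B(x,1+r)}h. \tag{5}
$$

Integrate in $x$. By Tonelli's theorem,

$$
\|\operatorname{osc}_rf\|_2^2\le\min(2,r)^2\,\kappa(1+r)^d\int h
\le2^{d+2}\kappa\,C_0^2\,\rho(r)^2\|f\|_2^2.
$$

This proves (1) for finite sums.

Now let $f\in U_1$, and choose finite sums $f_N\to f$ in $L^2$. Since $\|f_N-f_{N'}\|_\infty\le C_0\|f_N-f_{N'}\|_2$, they converge uniformly to a continuous representative of $f$. Then $\operatorname{osc}_rf_N\to\operatorname{osc}_rf$ pointwise, and (1) passes to the limit by Fatou's lemma.

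Finally, $|F_\tau f-f|\le\operatorname{osc}_rf$ almost everywhere when $r=\|\tau\|_\infty$. This gives (2). ∎

## 4. Complements

The proof of the main theorem is complete. This section removes one hypothesis and derives the extensions given in [NT]. The constant $C$ depends only on $d$ and $\phi$, and may change from line to line.

### 4.1 A superfluous hypothesis

**Proposition 3.** *Theorem 1 holds without the assumption that $\phi$ itself is admissible.*

*Proof.* Let $s=1$ and let $f$ be a finite sum. Lemma 2, applied only to the derivatives, gives $h_0\ge0$ with $\int h_0\le C\|f\|_2^2$ and $|\nabla f(x)|^2\le\int_{B(x,1)}h_0$ almost everywhere. So we may take $f$ continuous, and the mean value inequality gives

$$
|f(x)|^2\le2|f(z)|^2+2\int_{B(x,2)}h_0\qquad(z\in B(x,1)).
$$

Average over $z$. This yields (4) with $h=2|f|^2/\kappa+3h_0$, with $B(x,2)$ in place of $B(x,1)$, and with a different $C_0$. The rest of the proof applies with $2+r$ in place of $1+r$. ∎

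Corollaries 4–6 use only (1), so they hold under these weaker hypotheses too.

### 4.2 Besov spaces

Suppose that the spaces $V_j=U_{2^j}$, $j\in\mathbb Z$, form a multiresolution approximation. Thus $V_{j+1}\subset V_j$, their intersection is $\{0\}$, and their union is dense in $L^2$. Let $f_j$ be the orthogonal projection of $f\in L^2$ onto $V_{j-1}\ominus V_j$, so that $f=\sum_jf_j$ in $L^2$. As in [NT], put

$$
\|f\|_{\dot B^\sigma_{2,1}}=\sum_{j\in\mathbb Z}2^{-j\sigma}\|f_j\|_2.
$$

**Corollary 4** ([NT, Theorem 5.9]). *If $f\in L^2$ and $\|f\|_{\dot B^{d/2}_{2,1}}<\infty$, then $f$ has a continuous representative, and*

$$
\|\operatorname{osc}_rf\|_2\le
\begin{cases}
C\,r^{1/2}\|f\|_{\dot B^{1/2}_{2,1}},&d=1,\\[2pt]
C\big(r\|f\|_{\dot B^1_{2,1}}+r^{d/2}\|f\|_{\dot B^{d/2}_{2,1}}\big),&d\ge2.
\end{cases} \tag{6}
$$

*The same bounds hold for $\|F_\tau f-f\|_2$ with $r=\|\tau\|_\infty$.*

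*Proof.* Since $f_j\in U_{2^{j-1}}$, (1) gives $\|f_j\|_\infty\le C2^{-jd/2}\|f_j\|_2$. Hence $\sum_jf_j$ converges uniformly to a continuous representative of $f$. It follows that $\operatorname{osc}_rf\le\sum_j\operatorname{osc}_rf_j$, and therefore

$$
\|\operatorname{osc}_rf\|_2\le C\sum_j\rho(2^{1-j}r)\|f_j\|_2.
$$

Now use $\rho(t)\le t^{1/2}$ if $d=1$, and $\rho(t)\le t+t^{d/2}$ if $d\ge2$. ∎

### 4.3 Random deformations

**Corollary 5** ([NT, Theorem 8.1]). *Let $\tau$ be a jointly measurable $\mathbb R^d$-valued random field, not necessarily bounded. Suppose that every $|\tau(x)|$ has the law of one random variable $R$. Then, for $f\in U_s$,*

$$
\mathbb E\|F_\tau f-f\|_2^2\le C\,\mathbb E\big[\rho(R/s)^2\big]\|f\|_2^2.
$$

*In the setting of Corollary 4,*

$$
\mathbb E\|F_\tau f-f\|_2^2\le
\begin{cases}
C\,\mathbb E[R]\,\|f\|^2_{\dot B^{1/2}_{2,1}},&d=1,\\[2pt]
C\big(\mathbb E[R^2]\,\|f\|^2_{\dot B^1_{2,1}}+\mathbb E[R^d]\,\|f\|^2_{\dot B^{d/2}_{2,1}}\big),&d\ge2.
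\end{cases}
$$

These give the four estimates stated in [NT], because $\rho(t)^2\le t^2+t^d$ in every dimension and $\rho(t)^2=\min(t^2,t)$ when $d=1$.

*Proof.* For every continuous $f$, Tonelli's theorem gives

$$
\mathbb E\|F_\tau f-f\|_2^2
\le\int\mathbb E\big[(\operatorname{osc}_{|\tau(x)|}f(x))^2\big]\,dx
=\int\mathbb E\big[(\operatorname{osc}_Rf(x))^2\big]\,dx
=\mathbb E\|\operatorname{osc}_Rf\|_2^2.
$$

Apply (1) or (6) with $r=R$. ∎

### 4.4 Modulated deformations

**Corollary 6** ([NT, Theorem 6.2]). *For $f\in U_s$, $\tau\in L^\infty(\mathbb R^d;\mathbb R^d)$ and $\omega\in L^\infty(\mathbb R^d;\mathbb R)$,*

$$
\|e^{i\omega}F_\tau f-f\|_2\le\Big(C\rho(\|\tau\|_\infty/s)+\min(2,\|\omega\|_\infty)\Big)\|f\|_2.
$$

*When $\|\tau\|_\infty\ge s$, the second term can be absorbed into the first.*

*Proof.* Write $e^{i\omega}F_\tau f-f=e^{i\omega}(F_\tau f-f)+(e^{i\omega}-1)f$ and apply (2). For the last assertion, note that $\rho(t)\ge1$ when $t\ge1$. ∎

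### 4.5 Sharpness

The test deformations used in [NT, Section 7] for band-limited functions show that both exponents in (2) are optimal for every $\phi$ in Theorem 1. Take $s=1$ and $f=\phi$.

For small $r$, let $\tau\equiv(r,0,\dots,0)$. Plancherel's theorem and Fatou's lemma give

$$
\liminf_{r\to0^+}r^{-2}\|F_\tau\phi-\phi\|_2^2\ge(2\pi)^{-d}\int\xi_1^2|\hat\phi(\xi)|^2\,d\xi>0.
$$

For large $r$, choose $x_0$ with $\phi(x_0)\ne0$. Let $\tau(x)=x-x_0$ on $B(x_0,r)$ and $\tau=0$ elsewhere. Then $\|\tau\|_\infty=r$, and $F_\tau\phi=\phi(x_0)$ on that ball. Hence

$$
\|F_\tau\phi-\phi\|_2\ge\kappa^{1/2}|\phi(x_0)|\,r^{d/2}-\|\phi\|_2.
$$

## References

The references are given for credit and comparison. No proof above depends on them.

[AG] A. Aldroubi and K. Gröchenig, *Nonuniform sampling and reconstruction in shift-invariant spaces*, SIAM Rev. 43 (2001), 585–620.

[BG] R. F. Bass and K. Gröchenig, *Relevant sampling of band-limited functions*, arXiv:1203.0146.

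[CN] E. Cordero and F. Nicola, *Sharpness of some properties of Wiener amalgam and modulation spaces*, Bull. Aust. Math. Soc. 80 (2009), 105–116.

[Fe] H. G. Feichtinger, *The concept of Wiener amalgam spaces*, arXiv:2606.29217.

[Gr] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[KGMB] M. Koller, J. Großmann, U. Mönich and H. Boche, *Deformation stability of deep convolutional neural networks on Sobolev spaces*, Proc. IEEE ICASSP 2018, 6872–6876.

[NT] F. Nicola and S. I. Trapasso, *Generalized moduli of continuity under irregular or random deformations via multiscale analysis*, arXiv:2104.11977.

[PK] V. A. Popov and V. Kh. Khristov, *Averaged moduli of smoothness for functions of several variables and function spaces generated by them*, Trudy Mat. Inst. Steklov. 164 (1983), 136–141.

[PP] M. Plancherel and G. Pólya, *Fonctions entières et intégrales de Fourier multiples (seconde partie)*, Comment. Math. Helv. 10 (1937), 110–163.

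[Sc] I. Schur, *Bemerkungen zur Theorie der beschränkten Bilinearformen mit unendlich vielen Veränderlichen*, J. Reine Angew. Math. 140 (1911), 1–28.

[SKM] S. G. Samko, A. A. Kilbas and O. I. Marichev, *Fractional Integrals and Derivatives: Theory and Applications*, Gordon and Breach, 1993.

[WB] T. Wiatowski and H. Bölcskei, *A mathematical theory of deep convolutional neural networks for feature extraction*, IEEE Trans. Inform. Theory 64 (2018), 1845–1866.
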